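\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\te}{\tilde{e}}
\newcommand{\hs}{\hat{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Colourings and the Bollob\'as--Riordan polynomial of a 2-decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huggett and Moffatt's formula for the
Bollob\'as--Riordan polynomial of a 2-decomposition of a ribbon graph.
The proof counts colourings of the components and boundary circles of a
surface. One such count gives both the formula and the equations for its
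coefficients, and the planar and Tutte polynomial cases can be read off
from it.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns ribbon graphs that are built by substitution. One
starts from a ribbon graph $G$, the template, and puts a ribbon graph
$H_e$ in the place of each edge $e$. If $\hG$ is the result, then
$(G,\{H_e\})$ is called a 2-decomposition of $\hG$. A template which is a
2-cycle gives a 2-sum, and a common choice for all the $H_e$ gives a tensor
product.

Brylawski \cite{Br} computed the Tutte polynomial of a tensor product from
its factors. Huggett and Moffatt \cite{HM} solved the corresponding problem
for the Bollob\'as--Riordan polynomial and an arbitrary 2-decomposition.
Their main result \cite[Theorem~4]{HM} obtains the polynomial of $\hG$ by
applying a linear map to the polynomial of a ribbon graph $\tG$ which
depends only on the template. (Our numbering of their results follows the
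arXiv version.) Avohou \cite{Av} extended these expansions to half-edged
ribbon graphs and stranded graphs, and related formulae were announced by
Spencer and Stoltzfus \cite{SS}. There are also tensor product formulae for
the transition polynomial \cite{EM,MNT}, which cover a two-variable
specialization of the Bollob\'as--Riordan polynomial. More recently,
Moffatt and Thompson \cite{MT} found formulae in Brylawski's style for the
Bollob\'as--Riordan and Krushkal polynomials. To do so they develop 2-sums
for the larger class of graphs in pseudo-surfaces, where
deletion--contraction applies to every edge.

\medskip

Our purpose is to give a simpler proof of the theorem of Huggett and
Moffatt. Their argument matches the states of $\hG$ with equivalence classes
of states of $\tG$, compares the components and boundary circles of matched
states, and passes through an auxiliary state sum and a second linear map
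\cite[Lemmas~6--9]{HM}. The coefficients are then found by a separate
analysis of how an extra ribbon changes the boundary of a state.

We replace all of these steps by one count. A surface with $k$ components
and $\partial$ boundary circles has $a^kc^\partial$ colourings, if $a$
colours are available for components and $c$ for circles. Components and
circles may run through many of the $H_e$, but a colouring can be checked
one piece at a time. Once the colours on the template are fixed, the pieces
are therefore independent and the state sum factorizes. Applied to templates
with one edge, this factorization gives the equations for the coefficients.
Applied to $\hG$ and $\tG$, it gives the theorem. No state of $\hG$ is ever
compared with a state of $\tG$.

Both kinds of colouring are classical. Colouring components is the
Fortuin--Kasteleyn correspondence with the Potts model \cite{FK}; see Sokal
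\cite{So} for this and for the reduction of two-terminal subgraphs.
Colouring boundary circles goes back to Penrose \cite{Pe} and Jaeger
\cite{Ja}, and is applied to topological graph polynomials in
\cite{EKM,EM}. From \cite{HM} we keep the three types of state, the ribbon
graph $\tG$, and the observation that a twisted ribbon detects connectivity.
What we add is the use of the two colourings together to do the gluing.
(The colours on vertices and boundary components in \cite{MT} are fixed
data of the object, whereas ours are summed over.)

Section~\ref{s:prelim} contains the definitions. The factorization is proved
in Section~\ref{s:colour} and the theorem in Section~\ref{s:general}, where
we also correct a misprint in its statement. Section~\ref{s:special}, which
the proof does not need, recovers the other expansions of \cite{HM}.

\section{Preliminaries}\label{s:prelim}

\subsection{Ribbon graphs and their polynomials}

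A \emph{geometric ribbon graph} is a compact surface made from discs, its
vertices, and rectangles, its edges or ribbons. Each ribbon is attached by
two opposite sides to arcs on the boundaries of the discs, all these arcs
being disjoint. It is a \emph{ribbon graph} if the surface is orientable,
and is \emph{planar} if moreover its genus is zero. To contract a non-loop
edge $e$ of $F$, regard $e$ and its two discs as a single vertex. The result
$F/e$ is the same surface as $F$. We shall not contract loops.

A \emph{state} $s$ of $F$ consists of all the vertices and some of the
edges. It has $k(s)$ components and $\partial(s)$ boundary circles. Give
each edge $h$ its own variable $x_h$, let $\vx^s=\prod_{h\in s}x_h$, and put
\[
 Z(F)=Z(F;a,\vx,c)=\sum_s a^{k(s)}\,\vx^s\,c^{\partial(s)} .
\]
Let $Z_0(F)$ be the same sum restricted to orientable states. In \cite{HM}
these two sums are $Z(F;a,\vx,c,1)$ and $Z(F;a,\vx,c,0)$. We write
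$Z(F;a,b,c)$ when every $x_h$ equals $b$. This is the Bollob\'as--Riordan
polynomial \cite{BR} in different variables: if $F$ has $v(F)$ vertices,
then
\[
 R(F;\alpha,\beta,\gamma)=(\alpha-1)^{-k(F)}(\beta\gamma)^{-v(F)}
 Z\bigl(F;(\alpha-1)\beta\gamma^2,\beta\gamma,\gamma^{-1}\bigr).
\]

\subsection{2-decompositions}

Let the template $G=(V,E)$ be a geometric ribbon graph. Orient each of its
ribbons, using an orientation of $G$ if there is one. The ribbon $e$ is
attached along two arcs $m_e$ and $n_e$, whose endpoints are the
\emph{corners} of $e$. Number the corners $1,2,3,4$ in order round the
oriented ribbon, so that $m_e$ runs from $1$ to $2$ and $n_e$ from $3$
to $4$.

For each $e\in E$ let $A_e$ be an oriented ribbon graph with a distinguished
non-loop edge, also called $e$, and let $H_e=A_e\setminus e$. The deleted
ribbon leaves two arcs on distinct vertices of $H_e$. Remove each ribbon $e$
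from $G$ and glue in $H_e$ by identifying these two arcs with $m_e$ and
$n_e$, so that the oriented boundary of $H_e$ also runs along them from $1$
to $2$ and from $3$ to $4$. Each vertex of $G$ merges with the discs glued
to it to form one disc. The result is $\hG$, and $(G,\{H_e\}_{e\in E})$ is a
\emph{2-decomposition} of it. For orientable $G$ this is the definition in
\cite{HM}. The only non-orientable template we need is a single twisted
loop.

Two further constructions appear in the theorem. First, $A_{\te}$ is
obtained from $A_e$ by replacing $e$ with a half-twisted ribbon $\te$.
Secondly, let $T$ be the ribbon graph with two vertices, two edges $e,g$
joining them, and a loop $f$, the cyclic order at the vertex of the loop
being $(e,f,g,f)$. Then $\tG$ is the result of taking $A_e=T$ for every
$e\in E$. The copies of $f$ and $g$ that replace $e$ are given the variables
$f_e$ and $g_e$.

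\section{The Bollob\'as--Riordan polynomial I: colourings}\label{s:colour}

\subsection{The states of a piece}

Let $s$ be a state of $H_e$. Removing the interiors of $m_e$ and $n_e$ from
its boundary leaves some circles and two \emph{paths}. In the direction
given by the orientation, the paths start at the corners $2$ and $4$, and
each ends at $1$ or $3$. So $s$ has exactly one of the following types.
\begin{itemize}
\item[$\sP$:] The paths join $2$ to $3$ and $4$ to $1$. (This forces $m_e$
and $n_e$ to lie in one component of $s$.)
\item[$\sQ$:] The paths join $2$ to $1$ and $4$ to $3$, and $m_e$, $n_e$ lie
in different components.
\item[$\sR$:] The paths join $2$ to $1$ and $4$ to $3$, and $m_e$, $n_e$ lie
in one component.
\end{itemize}
Call a component or boundary circle of $s$ \emph{free} if it meets neither
arc. If $s$ has $i$ free components and $j$ free circles, its \emph{weight}
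is $a^i\vx^sc^j$. Define polynomials $p_e,q_e,r_e$ by letting
\[
 \frac{p_e}{ac},\qquad \frac{q_e}{ac},\qquad \frac{r_e}{ac}
\]
be the total weights of the states of types $\sP$, $\sQ$, $\sR$. The factor
$ac$ is there only to match \cite{HM}.

\subsection{An expansion over the colourings of the template}

Let $a$ and $c$ be positive integers. This loses nothing, because Laurent
polynomials in $a$ and $c$ which agree at all positive integers are equal.
A \emph{colouring} of a state $s$ gives each component one of $a$ colours
and each boundary circle one of $c$ colours. Thus $Z(F)$ is the sum of
$\vx^s$ over all coloured states of $F$.

Remove the interiors of all the arcs $m_e,n_e$ from the boundaries of the
vertices of $G$, and call the remaining connected pieces \emph{gaps}. (An
isolated vertex has one gap, its whole boundary.) A \emph{pattern} $\chi$
gives each vertex of $G$ one of $a$ colours and each gap one of $c$ colours,
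with no restrictions. At an edge $e$, let $\chi_m,\chi_n$ be the colours of
the vertices containing $m_e,n_e$, and let $\chi_1,\dots,\chi_4$ be the
colours of the gaps containing the corners. Writing $[\,\cdot\,]$ for $1$ or
$0$ according as the conditions hold or not, put
\[
 \sP_e=[\chi_m=\chi_n,\ \chi_2=\chi_3,\ \chi_4=\chi_1],\qquad
 \sQ_e=[\chi_2=\chi_1,\ \chi_4=\chi_3],\qquad
 \sR_e=[\chi_m=\chi_n]\,\sQ_e .
\]
These functions of $\chi$ depend only on the template.

\begin{lemma}\label{l:main}
For every 2-decomposition,
\begin{equation}\label{e:main}
 Z(\hG)=\sum_\chi\ \prod_{e\in E}\frac{p_e\sP_e+q_e\sQ_e+r_e\sR_e}{ac}.
\end{equation}
\end{lemma}

\begin{proof}
A state $\hs$ of $\hG$ is a choice of a state $s_e$ of each $H_e$. As a
surface it consists of the vertices of $G$ and the $s_e$, joined only along
the arcs $m_e,n_e$. Its boundary consists of the gaps and of the paths and
free circles of the $s_e$, joined only at the corners. A colouring of $\hs$
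is therefore the same thing as a pattern $\chi$ together with, for each $e$
separately, colours for the components, paths and free circles of $s_e$
which agree with $\chi$ at the arcs and corners.

Fix $\chi$. Such colours for $s_e$ exist exactly when the two ends of each
path have the same colour and, if $m_e$ and $n_e$ lie in one component,
$\chi_m=\chi_n$. This is the condition $\sP_e=1$, $\sQ_e=1$ or $\sR_e=1$,
according to the type of $s_e$. When it holds, the free components and
circles may be coloured arbitrarily and all other colours are forced, so the
number of choices times $\vx^{s_e}$ is the weight of $s_e$. Summing over
each $s_e$ gives the product in \eqref{e:main}, and it remains to sum over
$\chi$.
\end{proof}

\begin{example}\label{x:T}
The states of $T\setminus e$ with edge sets $\emptyset$, $\{f\}$, $\{g\}$,
$\{f,g\}$ are, in turn: two discs; an annulus and a disc; one disc; and an
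annulus with one of $m_e,n_e$ on each boundary circle. Their types are
$\sQ,\sQ,\sP,\sR$. Nothing is free except one circle of the second state,
so their weights are $1$, $cf_e$, $g_e$, $f_eg_e$. Hence
\begin{equation}\label{e:tilde}
 Z(\tG)=\sum_\chi\ \prod_{e\in E}
 \bigl(g_e\sP_e+(1+cf_e)\sQ_e+f_eg_e\sR_e\bigr).
\end{equation}
\end{example}

\section{The Bollob\'as--Riordan polynomial II: the general formula}
\label{s:general}

\subsection{Templates with one edge}

The coefficients $p_e,q_e,r_e$ do not depend on the template, so we can find
them by using the smallest ones.

\begin{lemma}\label{l:coeff}
For each $e$,
\begin{align*}
 Z(H_e)&=p_e+acq_e+cr_e, & Z(A_e/e)&=cp_e+q_e+r_e,\\
 Z(A_{\te}/\te)&=p_e+q_e+r_e, & Z_0(A_{\te}/\te)&=q_e.
\end{align*}
\end{lemma}

\begin{proof}
Substitute $H_e$ into a connected template with one edge. If the edge is not
a loop, we merely enlarge two discs of $H_e$. If it is an untwisted or a
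twisted loop, the vertex of the template is attached to $H_e$ exactly as the
ribbon $e$ or $\te$ is, and we obtain $A_e/e$ or $A_{\te}/\te$. Each template
has two gaps, and counting patterns gives the following table.
\[
\begin{array}{l|c|c|ccc}
 \text{template}&\hG&\text{ends of the gaps}
   &\sum_\chi\sP_e&\sum_\chi\sQ_e&\sum_\chi\sR_e\\[2pt] \hline
 \text{non-loop edge}&H_e&\{1,2\},\ \{3,4\}&ac&a^2c^2&ac^2\\
 \text{untwisted loop}&A_e/e&\{2,3\},\ \{4,1\}&ac^2&ac&ac\\
 \text{twisted loop}&A_{\te}/\te&\{1,3\},\ \{2,4\}&ac&ac&ac
\end{array}
\]
The three identities for $Z$ are now instances of \eqref{e:main}.

If $m_e$ and $n_e$ lie in one component of a state $s$ of $H_e$, then
$s\cup\te$ contains a M\"obius band. If they do not, reversing the
orientation of the component containing $n_e$ lets us orient $s\cup\te$. So
$Z_0(A_{\te}/\te)$ consists of those terms of $p_e+q_e+r_e$ whose monomial
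$\vx^s$ comes from a state of type $\sQ$, and these make up $q_e$.
\end{proof}

\subsection{Arbitrary templates}

We can now prove the theorem. We keep a separate variable for every edge of
$\hG$; setting them all equal to $b$ gives \cite[Theorem~4]{HM}.

\begin{theorem}[Huggett and Moffatt]\label{t:main}
Let $(G,\{H_e\}_{e\in E})$ be a 2-decomposition of a ribbon graph $\hG$.
Then
\[
 Z(\hG)=\cG\bigl(Z(\tG)\bigr),
\]
where $\cG$ is the $\mathbb{Z}[a,c]$-linear map given, for
$\alpha_e,\beta_e\in\{0,1\}$, by
\[
 \cG:\ \prod_{e\in E}f_e^{\alpha_e}g_e^{\beta_e}\longmapsto
 \prod_{e\in E}\Bigl(\frac{r_e}{ac}\Bigr)^{\alpha_e\beta_e}
 \Bigl(\frac{q_e}{2ac}\Bigr)^{1-\beta_e}c^{\alpha_e\beta_e-\alpha_e}
 \Bigl(\frac{p_e}{ac}\Bigr)^{\beta_e-\alpha_e\beta_e}.
\]
Here $q_e=Z_0(A_{\te}/\te)$, and the polynomials $p_e,r_e$ are the unique
solution of
\begin{align}
 p_e+r_e&=Z(A_{\te}/\te)-Z_0(A_{\te}/\te),\label{e:first}\\
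 p_e+cr_e&=Z(H_e)-ac\,Z_0(A_{\te}/\te).\label{e:second}
\end{align}
\end{theorem}

\begin{proof}
The equations hold by Lemma~\ref{l:coeff}, and the determinant of
\eqref{e:first}--\eqref{e:second} is the nonzero polynomial $c-1$.

Different factors of a product in \eqref{e:tilde} involve different
variables, so $\cG$ acts factor by factor. In the factor indexed by $e$ it
replaces
\[
 1,\quad f_e,\quad g_e,\quad f_eg_e\qquad\text{by}\qquad
 \frac{q_e}{2ac},\quad\frac{q_e}{2ac^2},\quad\frac{p_e}{ac},\quad
 \frac{r_e}{ac},
\]
and so replaces $1+cf_e$ by $q_e/(ac)$. It therefore turns \eqref{e:tilde}
into \eqref{e:main}. This proves the formula for all positive integers $a$
and $c$, and hence identically.
\end{proof}

\begin{remark}
In the arXiv version of \cite{HM}, the left side of \eqref{e:first} is
printed as $cp_e+r_e$. This is a misprint, and the calculation in the proof
there also gives $p_e+r_e$. To see that the correction is needed, let $G$ be
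an untwisted loop and $H_e$ a single edge with variable $b$, joining the two
marked vertices. Then $q_e=ac$, and both right sides equal $abc$. Since
$Z(\tG)=ac(1+cf_e+cg_e+f_eg_e)$, we have $\cG(Z(\tG))=q_e+cp_e+r_e$. Our
equations give $p_e=abc$ and $r_e=0$, and so the correct value
$Z(\hG)=ac+abc^2$. The printed equation would give $ac+abc$.
\end{remark}

\section{Some special cases}\label{s:special}

We begin with the two situations in which $\tG$ can be replaced by $G$.
They are Theorems~2 and~1 of \cite{HM}. The second concerns the Tutte
polynomial, and for a tensor product it is Brylawski's formula written in
terms of $Z$.

\begin{corollary}
Suppose that every $A_e$ is planar, or that $c=1$. Then
\[
 Z(\hG)=\Bigl(\prod_{e\in E}\frac{q_e}{ac}\Bigr)\,
 Z\bigl(G;a,\{p'_e/q_e\}_{e\in E},c\bigr),
\]
where $p'_e,q_e$ are the unique solution of $p'_e+acq_e=Z(H_e)$ and
$cp'_e+q_e=Z(A_e/e)$.
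\end{corollary}

\begin{proof}
Adding the ribbon $e$ to a state of type $\sR$ joins two boundary circles of
one component, which raises the genus. So $r_e=0$ if $A_e$ is planar. If
$c=1$, then $\sR_e=\sP_e$. In either case put $p'_e=p_e+r_e$.
Lemma~\ref{l:coeff} gives the two equations, whose determinant is $1-ac^2$,
and the numerator in \eqref{e:main} becomes $p'_e\sP_e+q_e\sQ_e$. Here
$q_e\ne0$, because the edgeless state has type $\sQ$. Now compare with
\[
 Z(G;a,\{y_e\},c)=\sum_\chi\prod_{e\in E}(y_e\sP_e+\sQ_e),
\]
which is \eqref{e:main} when each edge of $G$ is replaced by a single edge.
\end{proof}

Without planarity we keep $\tG$, but the map $\cG$ can still be replaced by
an ordinary substitution under a connectivity assumption.

\begin{corollary}
If $m_e$ and $n_e$ lie in one component of $H_e$ for every $e$, then
\[
 Z(\hG)=\Bigl(\prod_{e\in E}\frac{p_eq_e}{ac\,(p_e+cr_e)}\Bigr)\,
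 Z(\tG)\Big|_{f_e=r_e/p_e,\ \ g_e=(p_e+cr_e)/q_e}.
\]
\end{corollary}

\begin{proof}
A maximal spanning forest of $H_e$ has type $\sP$, the edgeless state has
type $\sQ$, and $p_e,q_e,r_e$ have non-negative coefficients. So no
denominator is zero. After the substitution, the prefactor indexed by $e$
times the corresponding factor of \eqref{e:tilde} is the corresponding
factor of \eqref{e:main}.
\end{proof}

\begin{remark}
With a separate variable for each edge one can avoid twisted ribbons, as in
\cite[Theorem~3]{HM}. Each monomial $\vx^s$ occurs in just one of
$p_e,q_e,r_e$. By Lemma~\ref{l:coeff}, the ratio of its coefficients in
$Z(H_e)$ and $Z(A_e/e)$ is accordingly $c^{-1}$, $ac$ or $c$. These ratios
are distinct, so $Z(H_e)$ and $Z(A_e/e)$ determine $p_e,q_e,r_e$.
\end{remark}

\begin{remark}
The type and weight of a state do not change if the two arcs of $H_e$ are
interchanged or the orientation of $A_e$ is reversed. By
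Lemma~\ref{l:main}, neither does $Z(\hG)$. In particular the four ways of
forming a 2-sum have the same Bollob\'as--Riordan polynomial. This is
\cite[Proposition~1]{HM}, from which Huggett and Moffatt deduce that the
Kauffman bracket is invariant under mutation.
\end{remark}

\end{document}
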